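\documentclass[a4paper,10pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{result}[theorem]{Result}
\newtheorem{corollary}[theorem]{Corollary}

\def\PG{\mathrm{PG}}
\def\C{\mathrm{C}_k}
\def\F{\mathbb{F}_q}
\def\supp{\mathrm{supp}}
\def\wt{\mathrm{wt}}

\title{A short proof of the gap above the minimum weight in the code from points and $k$-spaces of $\PG(n,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\C(n,q)$ be the code spanned over $\mathbb{F}_p$ by the $k$-spaces of $\PG(n,q)$, $q=p^h$, $p$ prime. Lavrauw, Storme, Sziklai and Van de Voorde proved, for $p>5$, that no word of $\C(n,q)\setminus\mathrm{C}_{n-k}(n,q)^\bot$ has its weight in the open interval $]\frac{q^{k+1}-1}{q-1},2q^k[$. We give a self-contained proof consisting of one linear map and one count. The linear map allows a counting argument of Adriaensen for hyperplanes to be carried out directly for every $k$, with no theory of blocking sets and no induction on the dimension. The proof applies to the whole code $\C(n,q)$ and to every prime $p$.
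\end{abstract}

\section{Definitions}

Throughout, $q=p^h$ with $p$ prime and $h\geq 1$, and $1\leq k\leq n-1$. We write $V$ for the $(n+1)$-dimensional vector space over $\F$ underlying $\PG(n,q)$. A {\em $j$-space} is a subspace of $\PG(n,q)$ of projective dimension $j$. It has $\theta_j=(q^{j+1}-1)/(q-1)$ points, and it lies in $\theta_{n-j-1}$ subspaces of dimension $j+1$. Angle brackets denote the span.

We regard words as functions from the points of $\PG(n,q)$ to $\mathbb{F}_p\subseteq\F$, and use the same symbol for a set of points and for its characteristic function. The code $\C(n,q)$ consists of the $\mathbb{F}_p$-linear combinations of $k$-spaces. For a word $c$, we put
\[
\supp(c)=\{P : c(P)\neq 0\},\qquad \wt(c)=|\supp(c)|,\qquad \sigma(c)=\sum_P c(P).
\]
The first two are the {\em support} and the {\em weight} of $c$. Dual codes are taken with respect to the scalar product $(c_1,c_2)=\sum_P c_1(P)c_2(P)$.

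\section{Previous results}

A $k$-space is a codeword of weight $\theta_k$, and the difference of two $k$-spaces meeting in a $(k-1)$-space is a codeword of weight $2q^k$. Chouinard \cite{Ch} showed that no weight in between occurs in $\mathrm{C}_1(2,p)$. Lavrauw, Storme, Sziklai and Van de Voorde obtained the following theorem for general $n$, $k$ and $h$.

\begin{result}\label{main}\cite[Theorem 12]{LSSV}
If $p>5$, then no word $c\in\C(n,q)\setminus\mathrm{C}_{n-k}(n,q)^\bot$ satisfies $\theta_k<\wt(c)<2q^k$.
\end{result}

Their proof uses \cite{LSV} to show that $\supp(c)$ is a small minimal blocking set. It then intersects this set with linear blocking sets, and applies the $1 \pmod p$ theorem of Sz\H{o}nyi and Weiner \cite{SW} both before and after field reduction.

For $k=n-1$, Polverino and Zullo \cite{PZ} removed the condition on $p$ and determined the codewords of weight $2q^{n-1}$. Besides blocking sets, they used the following result of Blokhuis, Brouwer and Wilbrink.

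\begin{result}\label{bbw}\cite[Proposition]{BBW}
Suppose that the point set $S$ is a codeword of $\mathrm{C}_1(2,q)$, and let $P\notin S$. Then the points of $S$ on the tangent lines to $S$ through $P$ are collinear.
\end{result}

Adriaensen \cite[Section 4]{A} gave a short and self-contained proof of the theorem of Polverino and Zullo, which is the work closest to ours. It uses a version of Result \ref{bbw} for $\mathrm{C}_{n-1}(n,q)$ \cite[Lemma 4.2]{A}, attributed there to unpublished work of Polverino and Zullo. One takes a hyperplane containing as many points of the support as possible, and counts tangent lines through a point of this hyperplane.

For general $k$, Adriaensen and Denaux proved the following extension of Result \ref{main}. For large $q$ they reach higher weights as well \cite{AD,AD2}.

\begin{result}\label{ad}\cite[Section 5]{AD}
Every codeword of $\C(n,q)$ of weight at most $2q^k$ is a linear combination of at most two $k$-spaces.
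\end{result}

They take the hyperplane case as known and proceed by induction on $n$, projecting codewords from points and analysing the secant lines of the support.

\begin{remark}
The gap can also be deduced from the second weight of generalised Reed--Muller codes. A codeword of $\C(n,q)$ lifts to a polynomial function of degree at most $(n-k)(q-1)$ on $V$, and for $q>2$ the two smallest non-zero weights of such functions are $q^{k+1}$ and $2(q-1)q^k$. The work then lies in determining this second weight, which is done in \cite{R} with Gr\"obner bases and a long combinatorial lemma.
\end{remark}

In this article, we prove Result \ref{main}, for every $p$ and for all of $\C(n,q)$, without using any of the results above. The new step is to replace the point $P$ of Result \ref{bbw} by an $(n-k-1)$-space, chosen as a maximal subspace through $P$ that avoids the rest of the support. The points of tangency then lie in the image of a linear map, and hence in a $k$-space (Lemma \ref{feet}). The extremal choice and the count in Lemma \ref{constant} are those of Adriaensen, and for $k=n-1$ our proof is a variant of the one in \cite{A}. What we gain is that this single count now settles every $k$, so that the passage from hyperplanes to $k$-spaces is no longer needed. Theorem \ref{class} and Corollary \ref{gap} are not new as statements, since they follow from Result \ref{ad}. We do not treat the codewords of weight exactly $2q^k$.

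\section{Feet}

The following terminology extends \cite[Definition 4.1]{A} from points to subspaces.

\begin{definition}
Let $S$ be a set of points and $N$ a subspace of $\PG(n,q)$. A point $R\in S\setminus N$ is a {\em foot} of $N$ on $S$ if it is the only point of $S$ in $\langle N,R\rangle\setminus N$.
\end{definition}

\begin{lemma}\label{feet}
Let $c\in\C(n,q)$, $q>2$, and let $N$ be an $(n-k-1)$-space. Then there is a $k$-space containing all feet of $N$ on $\supp(c)$.
\end{lemma}

\begin{proof}
Let $W\leq V$ be the vector subspace underlying $N$, so that $\dim V/W=k+1$. We sum the vectors of each coset of $W$, weighted by $c$:
\[
L:V/W\to V,\qquad L(X)=\sum_{v\in X\setminus\{0\}}c(\langle v\rangle)\,v .
\]
We claim that $L$ is $\F$-linear. Since $L$ depends linearly on $c$, it suffices to check this when $c$ is a $k$-space, with underlying vector subspace $U$. In that case $L(X)$ is the sum of the vectors of $X\cap U$. If $U\cap W=\{0\}$, then $V=U\oplus W$, and $L$ is the inverse of the natural isomorphism $U\to V/W$. If $U\cap W$ contains a vector $w\neq 0$, then $X\cap U$ is a disjoint union, possibly empty, of sets $v+\F w$. Each of these has sum $qv+(\sum_{t\in\F}t)w$, which is zero because $q>2$. So $L=0$ in this case, and the claim follows.

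Now let $R=\langle v\rangle$ be a foot of $N$. The vectors of $v+W$ represent the points of $\langle N,R\rangle\setminus N$, each exactly once, so $L(v+W)=c(R)v$ with $c(R)\neq 0$. Hence $v$ lies in the image of $L$, which is a vector subspace of dimension at most $k+1$.
\end{proof}

\section{Results}

We begin with a standard observation (see, e.g., \cite[Lemma 8]{LSSV}).

\begin{lemma}\label{sum}
If $c\in\C(n,q)$ and $T$ is a subspace of dimension at least $n-k$, then $(c,T)=\sigma(c)$.
\end{lemma}

\begin{proof}
By linearity, we may assume that $c$ is a $k$-space. Then each side counts the points of a non-empty subspace modulo $p$, and so equals $1$.
\end{proof}

\begin{lemma}\label{constant}
Let $c\in\C(n,q)$, $q>2$, have weight less than $2q^k$, and let $K$ be a $k$-space containing as many points of $\supp(c)$ as possible. Then $c(P)=\sigma(c)$ for every point $P$ of $K$. In particular, if $\sigma(c)=0$, then $c=0$.
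\end{lemma}

\begin{proof}
Put $S=\supp(c)$ and $m=|S\cap K|$, and suppose that $c(P)\neq\sigma(c)$ for some $P\in K$. Among the subspaces through $P$ containing no point of $S\setminus\{P\}$, let $N$ be one of largest dimension $d$. Since $(c,N)=c(P)\neq\sigma(c)$, Lemma \ref{sum} gives $d\leq n-k-1$. By maximality, every $(d+1)$-space through $N$ contains a point of $S\setminus N$, so $\theta_{n-d-1}\leq|S|<\theta_{k+1}$. Hence $d=n-k-1$. By Lemma \ref{feet} and the choice of $K$, the subspace $N$ has at most $m$ feet on $S$.

As $N$ and $K$ share the point $P$, their span has dimension at most $n-1$, so they lie in a hyperplane $H$. There are $\theta_k-\theta_{k-1}=q^k$ subspaces of dimension $n-k$ through $N$ that are not contained in $H$, and they meet $H$ and each other exactly in $N$. Each of them contains a point of $S\setminus H$, and if it contains only one, then this point is a foot of $N$. Therefore
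\[
|S|=|S\cap H|+|S\setminus H|\geq m+(2q^k-m)=2q^k,
\]
a contradiction.

Finally, if $\sigma(c)=0$, then $c$ vanishes on $K$. So $m=0$, and $S$ is empty by the choice of $K$.
\end{proof}

\begin{theorem}\label{class}
Every codeword of $\C(n,q)$, $q>2$, of weight less than $2q^k$ is a scalar multiple of a $k$-space.
\end{theorem}

\begin{proof}
Let $c$ be such a codeword, choose $K$ as in Lemma \ref{constant}, and put $c'=c-\sigma(c)K$. The codeword $c'$ vanishes on $K$ and agrees with $c$ elsewhere, so $\wt(c')<2q^k$. Moreover $\sigma(c')=0$, since $\sigma(K)=1$. Applying Lemma \ref{constant} to $c'$ gives $c'=0$.
\end{proof}

\begin{corollary}\label{gap}
For every prime power $q$ and all $1\leq k\leq n-1$, no codeword $c\in\C(n,q)$ satisfies $\theta_k<\wt(c)<2q^k$.
\end{corollary}

\begin{proof}
For $q>2$, Theorem \ref{class} shows that the only weights below $2q^k$ are $0$ and $\theta_k$. For $q=2$, the integers $\theta_k=2^{k+1}-1$ and $2q^k=2^{k+1}$ are consecutive.
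\end{proof}

Corollary \ref{gap} contains Result \ref{main}, as well as its consequences for hyperplanes, for the plane and for prime order \cite[Corollaries 19--21]{LSSV}. The two examples at the start of Section 2 show that neither end of the interval can be moved.

\end{document}
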